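\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\eqn}[1]{Eq.(\ref{#1})}
\newcommand{\sect}[1]{Section~\ref{#1}}
\newcommand{\ord}[1]{{\cal O}\left(#1\right)}
\newcommand{\va}{{\bf a}}
\newcommand{\ve}{{\bf e}}
\newcommand{\vn}{{\bf n}}
\newcommand{\vv}{{\bf v}}
\newcommand{\vq}{{\bf q}}
\newcommand{\vK}{{\bf K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}
\newcommand{\av}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title{\bf Structure Functions with Uniform Accuracy\\ for QED Exponentiation in Arbitrary Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multiple soft-photon emission is described exactly by the spectral function of Yennie, Frautschi and Suura, but many calculations use instead one structure function for each charged leg. For a general process the exponents have been fixed by first-order matching or by a coplanar approximation, with no bound on the error. It is shown that, for any number of legs, there are non-negative exponents in closed form for which the error on a smooth kernel is at most a constant times $\alpha$. The bound holds to all orders, and the constant does not depend on the masses, energies or angles of the legs. The coplanar exponents lack this property: in charged-current processes they can misplace leading logarithms. The remainder is then expanded to any order, again with uniform bounds, and for analytic kernels the expansion converges to the exact result. For the same kernels a positive product of $\ord{\ln^2(1/\varepsilon)}$ structure functions reaches any accuracy $\varepsilon$.
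\end{abstract}

\section{Introduction}

Photon radiation at high energy produces soft and collinear logarithms, and two methods are in common use for summing them. The exponentiation of Yennie, Frautschi and Suura~\cite{yfs} (hereafter YFS) keeps all masses and all interferences, but it leads to a four-dimensional spectral function which is normally handled by Monte Carlo generation. The structure function method~\cite{sf} leads to one integral per charged leg and is easily attached to a Born calculation.

The second method needs a scale for each leg or, equivalently, an exponent. In single-$W$ production the invariants range from below $m_e^2$ up to $s$, and the emitters have different masses and charges. It is then not obvious that any choice of exponents works throughout phase space, since a logarithm of any ratio of these scales could be left in the error.

We will prove that one choice does work. For legs with momenta $p_i$, masses $m_i$ and signed charges $\theta_i$, $i=1,\dots,n$, it is
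\begin{equation}
\beta_i=\Bigl[\sum_{j}\bigl(G^{1/2}\bigr)_{ij}\Bigr]^2,\qquad
G_{ij}=\frac{\alpha}{\pi}\,\theta_i\theta_j\,\bigl(h_i+h_j-h_{ij}\bigr),
\label{main}
\end{equation}
where $G^{1/2}$ is the non-negative square root of the matrix $G$ and
\begin{equation}
h_i=h\Bigl(\frac{p_{i0}}{m_i}\Bigr),\qquad
h_{ij}=h\Bigl(\frac{p_i\cdot p_j}{m_im_j}\Bigr),\qquad
h(\cosh\chi)=\chi\coth\chi-1 .
\label{defh}
\end{equation}
With these exponents the difference between the YFS result and the product of structure functions is governed, at every order, by the parameter $\kappa\alpha$, where
\begin{equation}
\kappa=Z^2+n\sum_i\theta_i^2,\qquad Z=\sum_i|\theta_i| .
\label{kappa}
\end{equation}
No mass, energy or angle enters $\kappa$.

Earlier work is discussed in \sect{bckg}, and \sect{qed} fixes the notation. The basic estimate for a pair of legs is given in \sect{two}. In \sect{many} we derive \eqn{main} and compare it with other exponents. The all-order result, \eqn{allorder}, is obtained in \sect{flux}, and the recoil of the charged legs is included in \sect{xs}. In \sect{refin} we reach arbitrary accuracy with positive structure functions alone. Conclusions follow in \sect{concl}, and the angular integrals are collected in the appendix.

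\section{Background of the problem\label{bckg}}

For non-annihilation processes Kurihara et al.~\cite{kur} and Montagna et al.~\cite{mon} fixed the scales by comparison with the soft, or soft and collinear, limit of the $\ord{\alpha}$ correction. This comparison determines the sum of the exponents. Their sharing among the legs requires a further argument, made process by process.

The closest work to ours is that of Passarino~\cite{pas}, who built on a proposal of Chahine~\cite{cha}. He replaced the YFS radiator of each pair of legs by a coplanar approximation and obtained, for any process, a product of structure functions. In our notation the exponents are
\begin{equation}
\beta^{\rm c}_i=-\frac{\alpha}{\pi}\,\theta_i\sum_{j}\theta_j\,h_{ij}.
\label{cop}
\end{equation}
The exact spectral function is the convolution of this product with a flux function $\Phi=\delta^4+\ord{\alpha}$. The exponents may be negative, in which case subtractions are needed. Moreover, $\Phi$ was neither evaluated nor bounded, so that its $\ord{\alpha}$ term may contain large logarithms. We will see that it does.

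Both methods have since advanced. Electron distributions are known at next-to-leading logarithmic accuracy and at two loops~\cite{pdf}, and have been matched to exponentiation for annihilation~\cite{arb}. These results rest on collinear factorization, which drops powers of masses over hard scales and leaves logarithms of ratios of hard scales in the kernel. YFS exponentiation has been formulated for amplitudes, automated and supplemented with collinear terms~\cite{kk,sherpa}, most recently with all leading logarithms of initial-state photon emission~\cite{price}. Multipole showers obtain positive weights by dividing the photon phase space into sectors~\cite{vincia}. Such programs sample the radiation numerically and do not reduce it to structure functions. To our knowledge, no bound on the error of that reduction which is uniform in the kinematics has been given.

Our scope is the same as in ref.~\cite{pas}, namely the exponentiated eikonal radiation. Hard-photon residuals, non-infrared virtual corrections and pair emission are separate ingredients, and we do not compute them.

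\section{QED corrections\label{qed}}

\subsection{Soft photon exponentiation}

This section contains known material~\cite{yfs,ept}. We use the metric $(+,-,-,-)$ and work in a fixed frame, for instance the centre-of-mass one. All masses are positive. The number $\theta_i$ is the charge of an outgoing leg and minus the charge of an incoming one, so that $\sum_i\theta_i=0$. With $\vv_i={\bf p}_i/p_{i0}$, the number of photons of energy $\omega$ and direction $\vn$ is $(d\omega/\omega)\,d\nu$, where
\begin{equation}
d\nu=\frac{\alpha}{4\pi^2}\,\Bigl|\sum_i\theta_i\,\ve_i\Bigr|^2d\Omega,\qquad
\ve_i(\vn)=\frac{\vv_i-(\vv_i\cdot\vn)\,\vn}{1-\vv_i\cdot\vn}.
\label{defnu}
\end{equation}
We call $\nu$ the antenna and write $\beta=\int d\nu$. The case $\beta=0$ is trivial and will be excluded.

More generally, let $\rho$ be any finite positive measure on the ball $|\va|\le1$, and put $a=(1,\va)$. Its spectral function $E_\rho$ is defined through the Laplace transform
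\begin{equation}
\widetilde E_\rho(y)=\int d^4K\,e^{-K\cdot y}\,E_\rho(K)
=\exp\Bigl\{-\int d\rho(\va)\,\ln(a\cdot y)\Bigr\},
\label{lap}
\end{equation}
with ${\rm Re}\,y$ inside the forward cone. It is a positive measure on $K_0\ge|\vK|$. Indeed, by Frullani's integral
\begin{equation}
\int_0^\infty\frac{d\omega}{\omega}\,\bigl(e^{-\omega z}-e^{-\omega}\bigr)=-\ln z,\qquad {\rm Re}\,z>0,
\label{fru}
\end{equation}
$e^{-K_0}E_\rho$ is the probability distribution of the sum of the vectors $\omega a$ in a Poisson process of intensity $e^{-\omega}(d\omega/\omega)\,d\rho$. This is the gamma process of probability theory~\cite{king}.

For total incoming momentum $P$ the YFS cross-section reads
\begin{equation}
\sigma=\int dPS_q\;{\cal N}\,|M_0|^2\,E_\nu\Bigl(P-\sum q\Bigr)+\dots,\qquad
{\cal N}=e^{Y(\Lambda)-\gamma\beta}\,\Lambda^{-\beta}.
\label{master}
\end{equation}
Here $dPS_q$ contains the flux and the phase space of the final particles, without a delta function, and the dots stand for the infrared-finite residuals. Further, $\gamma$ is Euler's constant and $Y(\Lambda)$ is the usual sum of the virtual YFS factor and of real emission with $\omega<\Lambda$. The factor ${\cal N}$ is infrared finite and independent of $\Lambda$. We keep it exactly.

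\subsection{Structure functions as point-like antennas}

Write $\av{E_\rho}{f}=\int d^4K\,E_\rho(K)f(K)$. By \eqn{lap}, $E_{\rho+\rho'}$ is the convolution of $E_\rho$ and $E_{\rho'}$. For an antenna concentrated at finitely many points this gives
\begin{equation}
\mu=\sum_i\beta_i\,\delta_{\va_i},\qquad
\av{E_\mu}{f}=\int_0^\infty\prod_i d\omega_i\,\frac{\omega_i^{\beta_i-1}}{\Gamma(\beta_i)}\;
f\Bigl(\sum_i\omega_i a_i\Bigr),
\label{sfform}
\end{equation}
where a factor with $\beta_i=0$ means $\delta(\omega_i)$. This is the structure function formula. If $\va_i=\vv_i$, each leg radiates a multiple of $p_i$, as in ref.~\cite{pas}. If $\va_i=\vv_i/|\vv_i|$, it radiates a light-like momentum. Either choice is allowed in Sections~\ref{two}--\ref{flux}.

We will need some moments. Let $\rho$ have total weight $\beta$, let $\Theta$ be the step function which imposes $K_0\le\omega_0$, and define
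\begin{equation}
V_N=\frac{\omega_0^{\beta+N}}{\Gamma(\beta+N+1)} .
\end{equation}
Setting ${\bf y}=0$ in \eqn{lap} shows that the energy spectrum is $K_0^{\beta-1}/\Gamma(\beta)$. Differentiating first with respect to ${\bf y}$ gives the moments of $\vK$. Thus
\begin{gather}
\av{E_\rho}{\Theta\,(\omega_0-K_0)^N}=N!\,V_N,
\label{mom0}\\
\av{E_\rho}{\Theta\,\vK}=V_1\int\va\,d\rho,\qquad
\av{E_\rho}{\Theta\,\vK_\perp^2}=V_2\Bigl[\int\va_\perp^2\,d\rho+\Bigl(\int\va_\perp\,d\rho\Bigr)^2\Bigr],
\label{mom12}
\end{gather}
where $\perp$ refers to any fixed axis.

\section{The two-particle overlap\label{two}}

The standard two-leg integral, recalled in the appendix, is
\begin{equation}
\frac{1}{4\pi}\int d\Omega\,|\ve_i-\ve_j|^2=2\,h_{ij}.
\label{dip}
\end{equation}
A particle at rest has $\ve=0$, so that the angular average of $|\ve_i|^2$ is $2h_i$. Expanding the square in \eqn{dip} we find that the matrix of \eqn{main} is
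\begin{equation}
G_{ij}=\frac{\alpha}{4\pi^2}\,\theta_i\theta_j\int d\Omega\;\ve_i\cdot\ve_j .
\label{gram}
\end{equation}
It is a Gram matrix, hence positive semi-definite, and $\sum_{ij}G_{ij}=\beta$.

The entries of $G$ contain all the logarithms of masses and angles. These logarithms disappear when the integrand is multiplied by a function which vanishes along one of the two legs. For $\lambda>0$ let ${\cal C}_\lambda$ be the class of real functions on the unit ball with
\begin{equation}
|g(\va)-g(\va')|\le\min\bigl(1,\lambda\,|\va-\va'|\bigr).
\end{equation}
If $\vartheta_i$ is the angle between $\vn$ and $\vv_i$, the appendix gives, for every velocity,
\begin{equation}
|\ve_i|\le\cot\frac{\vartheta_i}{2},\qquad |\ve_i|\,|\vn-\va_i|\le2 .
\label{geom}
\end{equation}
For $g\in{\cal C}_\lambda$ it follows that
\begin{equation}
|\ve_i|\,|\ve_j|\,|g(\vn)-g(\va_i)|\le
\min\Bigl(\cot\frac{\vartheta_i}{2},2\lambda\Bigr)\cot\frac{\vartheta_j}{2}.
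\label{point}
\end{equation}
The right-hand side is integrable even if the two legs are parallel. The integration is done in the appendix, with the result, valid also for $i=j$,
\begin{equation}
\frac{1}{4\pi^2}\int d\Omega\,|\ve_i|\,|\ve_j|\,|g(\vn)-g(\va_i)|\le\psi(\lambda),\qquad
\psi(\lambda)=\begin{cases}\lambda,&\lambda\le1,\\ 1+\ln\lambda,&\lambda\ge1.\end{cases}
\label{key}
\end{equation}

\section{Exponents for $n$ emitters\label{many}}

\subsection{A linear sharing}

Consider first the row sums of $G$. By charge conservation they are
\begin{equation}
b_i=\sum_jG_{ij}=\beta_i^{\rm c}+\frac{\alpha}{\pi}\,\theta_i\,H,\qquad H=\sum_j\theta_j\,h_j .
\label{lin}
\end{equation}
From \eqn{defnu} and \eqn{gram} we have the identity
\begin{equation}
\int g\,d\nu-\sum_ib_i\,g(\va_i)=\frac{\alpha}{4\pi^2}\sum_{ij}\theta_i\theta_j
\int d\Omega\;\ve_i\cdot\ve_j\,\bigl[g(\vn)-g(\va_i)\bigr].
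\end{equation}
Therefore \eqn{key} gives
\begin{equation}
\Bigl|\int g\,d\nu-\sum_ib_i\,g(\va_i)\Bigr|\le\alpha\,Z^2\,\psi(\lambda),\qquad g\in{\cal C}_\lambda .
\label{linb}
\end{equation}
However, the $b_i$ can be large and negative. Take two legs with the same velocity and $\theta_1=2/3$, $\theta_2=-1$, and a third leg at rest. Then $b_1=-4\alpha h_1/(9\pi)$. We need positive exponents, both for \eqn{sfform} to be an ordinary integral and for the all-order estimate of \sect{flux}.

\subsection{A positive sharing}

Quantum chemistry has a similar problem in sharing an electron density among overlapping orbitals. There \eqn{lin} corresponds to Mulliken's populations, and positive populations follow from L\"owdin's symmetric orthogonalization~\cite{chem}. We borrow the latter idea. Let $S=G^{1/2}$ and ${\bf 1}=(1,\dots,1)^T$. The exponents of \eqn{main} are $\beta_i=(S{\bf 1})_i^2$, so that
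\begin{equation}
\beta_i\ge0,\qquad \sum_i\beta_i={\bf 1}^TG\,{\bf 1}=\beta .
\end{equation}
It remains to show that the square root does not move a large logarithm from one direction to another. Let $T$ be the diagonal matrix with entries $g(\va_i)$. Then
\begin{equation}
\sum_i(b_i-\beta_i)\,g(\va_i)={\bf 1}^TX\,{\bf 1},\qquad X=\tfrac12\,(GT+TG)-STS .
\end{equation}
In an orthonormal basis where $S$ is diagonal, with eigenvalues $s_k\ge0$,
\begin{equation}
X_{kl}=\tfrac12\,(s_k-s_l)^2\,T_{kl},\qquad [G,T]_{kl}=(s_k^2-s_l^2)\,T_{kl}.
\end{equation}
Now $(s_k-s_l)^2\le|s_k^2-s_l^2|$. In the basis-independent norm $\|X\|^2={\rm Tr}\,X^TX$ we obtain $\|X\|\le\frac12\|[G,T]\|$.

Return to the original basis. We use \eqn{gram}, insert
\[
|g(\va_i)-g(\va_j)|\le|g(\vn)-g(\va_i)|+|g(\vn)-g(\va_j)|
\]
under the integral, and apply \eqn{key} twice:
\begin{equation}
\bigl|[G,T]_{ij}\bigr|=|G_{ij}|\,|g(\va_i)-g(\va_j)|\le2\alpha\,|\theta_i\theta_j|\,\psi(\lambda).
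\end{equation}
Hence $|{\bf 1}^TX{\bf 1}|\le n\|X\|\le n\,\alpha\,\psi(\lambda)\sum_i\theta_i^2$. Adding \eqn{linb} we arrive at the first result. {\em For all masses and momenta, the antenna $\mu$ with the exponents of \eqn{main} is positive, has total weight $\beta$, and satisfies}
\begin{equation}
\Bigl|\int g\,d(\nu-\mu)\Bigr|\le\kappa\,\alpha\,\psi(\lambda),\qquad g\in{\cal C}_\lambda .
\label{res1}
\end{equation}
The ball has diameter $2$. If $g$ has Lipschitz constant $L$, then $g/(2L)\in{\cal C}_{1/2}$, and therefore
\begin{equation}
\Bigl|\int g\,d(\nu-\mu)\Bigr|\le\kappa\,\alpha\,L .
\label{lip}
\end{equation}
This holds for complex $g$ too, as one sees by applying it to ${\rm Re}(e^{i\varphi}g)$.

Little freedom is left by this property. Suppose that other exponents $\beta_i'$ satisfy \eqn{lip} with a constant $\kappa'$, and let $d_i=\min_{j\ne i}|\va_i-\va_j|$. The function $g=\max(0,d_i-|\va-\va_i|)$ gives
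\begin{equation}
d_i\,|\beta_i'-\beta_i|\le(\kappa+\kappa')\,\alpha .
\label{uniq}
\end{equation}
The exponent of an isolated leg is thus fixed up to a non-logarithmic term.

\subsection{Asymptotic limits}

\noindent a) {\em Large invariants.} For relativistic legs at fixed non-zero mutual angles $\vartheta_{ij}$, \eqn{uniq} gives $\beta_i=b_i+\ord{\alpha}$. Using $h(x)\sim\ln(2x)-1$ we find
\begin{equation}
b_i\sim\frac{\alpha}{\pi}\,\theta_i^2\Bigl(\ln\frac{Q_i^2}{m_i^2}-1\Bigr),\qquad
Q_i^2=4\,p_{i0}^2\prod_{j\ne i}\Bigl(\sin^2\frac{\vartheta_{ij}}{2}\Bigr)^{-\theta_j/\theta_i}.
\label{scale}
\end{equation}
This reproduces the known scales, $s$ for annihilation into a neutral state and $st/u$ for Bhabha scattering (see ref.~\cite{mon}).

\medskip
\noindent b) {\em Small invariants.} For a single electron line with equal initial and final energies, ${\bf 1}$ is an eigenvector of $G$ and $\beta_1=\beta_2=(\alpha/\pi)\,h_{12}$. The function $h_{12}$ passes smoothly from $\ln(|t|/m_e^2)-1$ at large $|t|$ to $|t|/(3m_e^2)$ at small $|t|$.

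\medskip
\noindent c) {\em Unequal masses.} By \eqn{lin}, the coplanar exponents have the correct sum but differ from $b_i$ by a multiple of $H$. The mass logarithms in $H$ need not cancel when a charged current changes the flavours. Consider $e^+e^-\to\mu^-\bar\nu_\mu\,e^+\nu_e$ at fixed energies and generic angles, where $H=\ln(m_\mu/m_e)+\ord{1}$. The coefficients of $(\alpha/\pi)\ln(1/m_e)$ are
\begin{center}
\begin{tabular}{lcccc}
 & $e^+$ (in) & $e^-$ (in) & $\mu^-$ (out) & $e^+$ (out)\\ \hline
$\theta_i$ & $-1$ & $+1$ & $-1$ & $+1$\\
\eqn{main} & 2 & 2 & 0 & 2\\
coplanar, \eqn{cop} & 3 & 1 & 1 & 1
\end{tabular}
\end{center}
The difference is observable. By \eqn{mom12} and \eqn{linb}, the mean radiated momentum in events with $K_0\le\omega_0$ obeys, to all orders,
\begin{equation}
\overline{\vK}_{\rm exact}-\overline{\vK}_{\rm coplanar}
=\frac{\omega_0}{1+\beta}\Bigl[\frac{\alpha}{\pi}\,H\sum_i\theta_i\vv_i+{\bf r}\Bigr],\qquad
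|{\bf r}|\le\alpha Z^2 .
\end{equation}
Since $\sum_i\theta_i\vv_i\ne0$, the coplanar approximation misses a leading logarithm. With \eqn{main} the whole square bracket is replaced by a vector of length at most $\kappa\alpha$.

\section{The flux function to all orders\label{flux}}

In this section the charged momenta are fixed. A {\em kernel} is a bounded Borel function $f(K)$ which vanishes for $K_0>\omega_0$ and is Lipschitz in $\vK$, uniformly in $K_0$. Its dependence on $K_0$ may be discontinuous. If it has $N$ bounded derivatives in $\vK$, we denote by $\|f\|_N$ the supremum of $|\partial_{{\bf u}_1}\cdots\partial_{{\bf u}_N}f|$ over unit three-vectors ${\bf u}_k$ and over the region $|\vK|\le K_0\le\omega_0$.

\subsection{Interpolation between antennas}

Let $\mu$ be any positive antenna of weight $\beta$. We compare $E_\nu$ with $E_\mu$ by interpolating the intensities, a standard device for Poisson processes. For related bounds on random measures in terms of their intensities, see ref.~\cite{clp}. Define
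\begin{equation}
\rho_\xi=(1-\xi)\,\mu+\xi\,\nu,\qquad
\cL f(K)=\int_0^\infty\frac{d\omega}{\omega}\int d(\nu-\mu)(\va)\,f(K+\omega a),
\label{defL}
\end{equation}
with $0\le\xi\le1$. Since $\nu-\mu$ has zero weight, the inner integral is $\ord{\omega}$ and no infrared cutoff is needed. We claim that, for every kernel,
\begin{equation}
\av{E_{\rho_\xi}}{f}=\av{E_\mu}{f}+\int_0^\xi d\xi'\,\av{E_{\rho_{\xi'}}}{\cL f}.
\label{duh}
\end{equation}

To prove it take first $f=e^{-K\cdot y}$ with $y=(1,{\bf 0})+ix$. By \eqn{fru} and \eqn{lap},
\begin{equation}
\cL f=\cR\,f,\qquad \widetilde E_{\rho_\xi}=\widetilde E_\mu\,e^{\xi\cR},\qquad
\cR=-\int d(\nu-\mu)\,\ln(a\cdot y),
\label{defR}
\end{equation}
and \eqn{duh} follows. Fourier superposition in $x$ extends it to smooth $f$ of compact support.

A general kernel may be cut off smoothly outside the region $|\vK|\le K_0\le\omega_0$ and then mollified. The mollified functions have a common bound and a common Lipschitz constant in $\vK$. They converge to $f$ for almost every $K_0$ and all $\vK$. Since $K_0$ and $\omega$ have absolutely continuous distributions, dominated convergence gives \eqn{duh}.

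\subsection{The complete result}

Now let $\mu$ be given by \eqn{main}. Derivatives in $\vK$ commute with $\cL$, and differentiating $f(K+\omega a)$ with respect to $\va$ brings a factor $\omega$. Let $u_k[f](K_0)$ be the supremum of the $k$-th directional derivatives on $|\vK|\le K_0$. Then \eqn{lip} gives
\begin{equation}
u_k[\cL f](K_0)\le\kappa\alpha\int_{K_0}^{\omega_0}dK_0'\;u_{k+1}[f](K_0'),
\end{equation}
and by iteration
\begin{equation}
|\cL^Nf(K)|\le(\kappa\alpha)^N\,\frac{(\omega_0-K_0)^N}{N!}\,\|f\|_N .
\label{LN}
\end{equation}
Applying \eqn{duh} $N$ times we obtain Taylor's formula in $\xi$, with the remainder
\begin{equation}
\int_0^1d\xi\,\frac{(1-\xi)^{N-1}}{(N-1)!}\,\av{E_{\rho_\xi}}{\cL^Nf}.
\end{equation}
Positivity enters at this point. Every $\rho_\xi$ is positive with weight $\beta$, so that we may insert \eqn{LN} and use \eqn{mom0}. This proves our main result. {\em For any process, any masses and momenta, any value of $\alpha$ and any $N\ge1$,}
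\begin{equation}
\Bigl|\av{E_\nu}{f}-\sum_{k=0}^{N-1}\frac{1}{k!}\,\av{E_\mu}{\cL^kf}\Bigr|
\le\frac{(\kappa\alpha)^N}{N!}\,\frac{\omega_0^{\beta+N}}{\Gamma(\beta+N+1)}\,\|f\|_N .
\label{allorder}
\end{equation}

Each term of the sum is a structure function integral, \eqn{sfform}, with the same exponents. The case $N=1$ bounds the error of the plain product, which is exact if $f$ depends on the energy alone. Suppose next that the kernel is analytic, in the sense that
\begin{equation}
\|f\|_N\le C\,N!\,\delta^{-N}\quad\mbox{for all } N,
\label{analytic}
\end{equation}
with some $\delta>0$. A Breit--Wigner factor in $(P-K)^2$ is an example. The remainder is then at most $C\,V_0\,(\kappa\alpha\omega_0/\delta)^N/N!$, so that the series converges for every $\alpha$ and
\begin{equation}
\av{E_\nu}{f}=\int_0^\infty\prod_i d\omega_i\,\frac{\omega_i^{\beta_i-1}}{\Gamma(\beta_i)}\;
\bigl(e^{\cL}f\bigr)\Bigl(\sum_i\omega_ia_i\Bigr)
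\label{exact}
\end{equation}
holds exactly. The operator $e^{\cL}$ is the counterpart of the flux function of ref.~\cite{pas}.

No choice of one exponent per leg can improve the order $\alpha$ of the plain product. For annihilation into a neutral state, any radiation along the beams gives zero for $f=\Theta\,\vK_\perp^2$. By \eqn{mom12} the exact value is $V_2\int\sin^2\vartheta\,d\nu$. For $m_e\to0$ the density of $\nu$ increases to $\alpha/(\pi^2\sin^2\vartheta)$, and the integral tends to $4\alpha/\pi$.

\subsection{Narrow resonances and cuts}

For a kernel that varies on a scale $\delta\ll\omega_0$ there is a better estimate. Assume that $f$ is real and
\begin{equation}
|f(K_0,\vK)-f(K_0,\vK')|\le\min\bigl(1,|\vK-\vK'|/\delta\bigr),\qquad\delta\le\omega_0 .
\label{resol}
\end{equation}
Then $f(K+\omega a)$, as a function of $\va$, belongs to ${\cal C}_{\omega/\delta}$. By \eqn{res1},
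\[
|\cL f|\le\kappa\alpha\int_0^{\omega_0}\frac{d\omega}{\omega}\,\psi\Bigl(\frac{\omega}{\delta}\Bigr),
\]
and \eqn{duh} gives
\begin{equation}
\bigl|\av{E_\nu}{f}-\av{E_\mu}{f}\bigr|\le\kappa\alpha\,V_0\,
\Bigl[1+\ln\frac{\omega_0}{\delta}+\frac12\ln^2\frac{\omega_0}{\delta}\Bigr].
\label{narrow}
\end{equation}
The only logarithms are those of the resolution.

A sharp cut $K\in A$ lies between $\min(1,{\rm dist}(K,A^c)/\delta)$ and $\max(0,1-{\rm dist}(K,A)/\delta)$. Both functions, multiplied by $\Theta$, satisfy \eqn{resol}. The error for the cut is therefore at most the right-hand side of \eqn{narrow}, plus the weight that $\Theta E_\mu$ gives to the points within $\delta$ of the boundary of $A$.

\section{Inclusion of recoil\label{xs}}

The results of \sect{flux} apply directly to a cross-section if only the beams are charged, or if a neutral system absorbs $K$ at fixed charged momenta. In general the charged momenta in \eqn{master} change with $K$, and so does the antenna. We now show that this produces no new logarithms. We set $s=1$, assume $\alpha\le1$ and use light-like $a_i$.

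\subsection{Four or more final particles}

Fix the directions of all final particles, and all but four of the moduli $|\vq_k|$. Let $\eta$ denote the logarithms of the remaining four. The map $\eta\mapsto K=P-\sum q$ is locally invertible when the four vectors $(|\vv_k|,\vq_k/|\vq_k|)$ are linearly independent. This condition is unaffected by small masses, or by one of these particles approaching the beam. The cross-section, differential in the fixed variables, is
\begin{equation}
d\sigma=\int d^4K\,F(K)\,E_{\nu(K)}(K),
\label{trace}
\end{equation}
where $F$ collects ${\cal N}$, $|M_0|^2$, the Jacobian and the acceptance.

Fix an order $N\ge1$ and an integer $l$ with $2l\ge N+5$. We assume that $F$ is smooth with compact support, and call $\|F\|$ the largest supremum of its derivatives of order $0,\dots,2l$. We also assume that $\eta(K)$ is single-valued near this support. Finally, $|K|$, $|\eta-\bar\eta|$ and the derivatives of $\eta(K)$ of order $1,\dots,2l$ are to be bounded there by a number $B$. Here $\bar\eta$ is any reference value, at which we evaluate the exponents of \eqn{main}. Thus $\mu$ does not depend on $K$. Below, $C$ denotes constants that depend only on $N$, $l$, $B$ and the charges.

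Consider first the variation of the antenna. For one leg put $v=|\vv|$, $w=1/v-1$, $z=1-\cos\vartheta$ and $\tau=w/(w+z)\in(0,1]$. Then $|\ve|=\sin\vartheta/(w+z)$. With $\partial=\partial/\partial\ln|\vq|$ one finds
\begin{equation}
\partial\,\ve=(1+v)\,\tau\,\ve,\qquad \partial\tau=-(1+v)\,\tau\,(1-\tau),\qquad \partial v=v\,(1-v^2).
\end{equation}
Any derivative of $\ve_i\cdot\ve_j$ of order $1,\dots,2l$ is therefore bounded by $C(\tau_i+\tau_j)|\ve_i||\ve_j|$. The appendix shows that
\begin{equation}
\int d\Omega\;\tau_i\,|\ve_i|\,|\ve_j|\le8\pi
\label{tauint}
\end{equation}
for all velocities. Consequently, for all $\eta$,
\begin{equation}
\int\bigl|\partial_\eta^{\,k}\,d\nu\bigr|\le C\alpha,\qquad 1\le k\le 2l .
\label{var}
\end{equation}

Next take $y=(1,{\bf 0})+ix$, and let $|x|$ be the Euclidean norm. Since ${\rm Re}\,(a\cdot y)=1$, we have $|\widetilde E_\rho(y)|\le1$ for every positive $\rho$. The function $\ln(a\cdot y)$ has Lipschitz constant at most $|x|$ in $\va$, and its modulus is at most $\ell(x)=2+\ln(1+2|x|)$. Define $\cR(K,y)$ as in \eqn{defR}, with $\nu=\nu(K)$. We use \eqn{lip} at $\bar\eta$ and \eqn{var} along the segment from $\bar\eta$ to $\eta$, and obtain
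\begin{equation}
|\cR|\le C\alpha\,(1+|x|),\qquad |\partial_K^{\,k}\cR|\le C\alpha\,\ell(x),\quad 1\le k\le2l .
\label{Rb}
\end{equation}

The integral in \eqn{trace} is understood as the limit in which four-momentum conservation is smeared by $\epsilon^{-4}\phi(K/\epsilon)$ and $\epsilon\to0$. Here $\phi$ is smooth and rotation invariant, with compact support and unit integral. Then
\begin{equation}
d\sigma=\lim_{\epsilon\to0}\int\frac{d^4x}{(2\pi)^4}\,\widetilde\phi(\epsilon y)
\int d^4K\,e^{K\cdot y}\,F(K)\,\widetilde E_\mu(y)\,e^{\cR(K,y)},
\end{equation}
where $\widetilde\phi(\epsilon y)$ is uniformly bounded and tends to one. Insert
\begin{equation}
e^{\cR}=\sum_{k=0}^{N-1}\frac{\cR^k}{k!}+\cR^N\int_0^1d\xi\,\frac{(1-\xi)^{N-1}}{(N-1)!}\,e^{\xi\cR}.
\end{equation}
Positivity gives $|\widetilde E_\mu e^{\xi\cR}|=|\widetilde E_{\rho_\xi}|\le1$. We integrate by parts in $K$ with
\[
e^{iK\cdot x}=(1+|x|^2)^{-l}\,(1-\nabla_K^2)^l\,e^{iK\cdot x},
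\]
where $\nabla_K^2$ is the Euclidean Laplacian. By \eqn{Rb}, the $K$-integral of the term with $\cR^k$, $0\le k\le N$, is bounded by
\[
C\,\alpha^k\,\|F\|\,(1+|x|)^{k-2l}\,\ell(x)^{2l}.
\]
This is integrable over $x$ because $2l\ge N+5$. Hence the limit exists. By the same estimate the functions
\begin{equation}
F_k(K')=\frac{1}{k!}\int\frac{d^4x}{(2\pi)^4}\int d^4K\,e^{(K-K')\cdot y}\,F(K)\,\cR^k(K,y)
\end{equation}
satisfy $|F_k(K')|\le C\alpha^k\|F\|\,e^{-K_0'}$, and $F_0=F$. Writing $\widetilde E_\mu$ as the integral in \eqn{lap}, we conclude that
\begin{equation}
d\sigma=\int_0^\infty\prod_i d\omega_i\,\frac{\omega_i^{\beta_i-1}}{\Gamma(\beta_i)}\,
\sum_{k=0}^{N-1}F_k\Bigl(\sum_i\omega_ia_i\Bigr)+R_N,\qquad |R_N|\le C\,\alpha^N\,\|F\| .
\label{xsres}
\end{equation}
Masses and angles enter these bounds only through $\|F\|$ and $B$.

\subsection{Two or three final particles}

Here the recoil must also turn the legs, and we need two more assumptions. The charged legs are separated by an angle of at least $\vartheta_0$, and $F$ restricts $K_0$ to lie below a sufficiently small $\omega_0$, independent of the masses. The four variables $\eta$ may now include angles. They obey the same conditions as before, with $2l\ge N+4n+1$. By a partition of unity we may take the support of $F$ to lie in a small ball.

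Let $U_i(K)$ be a smooth rotation taking the direction of leg $i$ at $\bar\eta$ to its actual direction. Let $\zeta_i(\vn,K)\ge0$ be a smooth partition of unity on the sphere, with $\zeta_i=1$ within $\vartheta_0/3$ of leg $i$. Call $\nu_i'$ the antenna $\zeta_i\nu$ rotated by $U_i^{-1}$. By the convolution property,
\begin{equation}
K=\sum_iU_i(K)\,K_i ,
\end{equation}
with $K_i$ distributed according to $E_{\nu_i'}$. All the $K_i$ are of size $\omega_0$ at most, so that the implicit function theorem gives $K$ as a smooth function of $(K_1,\dots,K_n)$. We absorb into $F$ the Jacobian and a smooth cutoff on the $K_i$. Then \eqn{trace} becomes an integral of the same type in $4n$ dimensions. Smearing each $K_i$ amounts to smearing $K$, since $\phi$ is rotation invariant.

The two estimates behind \eqn{Rb} hold for each $\nu_i'$. In the rotated frame $\ve_i$ depends only on the modulus of its momentum. On the support of $\zeta_i$ the other $\ve_j$ and their derivatives are bounded independently of the masses, and the derivatives of $\zeta_i$ vanish near all the legs. Therefore \eqn{var} follows from \eqn{tauint} and from the integrability of $\cot(\vartheta/2)$. Next, \eqn{lip} applied to $\zeta_i\ln(a\cdot y)$ at $\bar\eta$ gives a bound $C\alpha(1+|x|)$.

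The integration by parts can now be repeated in $4n$ dimensions. It proves \eqn{xsres} with $F_k$ a function of the separate $\omega_i$, and with $C$ depending also on $\vartheta_0$ and $\omega_0$. The leading term describes radiation along the actual directions of the legs.

\section{Further refinements\label{refin}}

The corrections in \eqn{allorder} have no definite sign. One can instead increase the accuracy by adding structure functions along further light-like directions, all with positive exponents. We return to fixed charged momenta and choose integers $r,M\ge1$.

Split the antenna as
\begin{equation}
\nu=\sum_i\nu_i,\qquad d\nu_i=\frac{|\theta_i|\,|\ve_i|^2}{\sum_j|\theta_j|\,|\ve_j|^2}\,d\nu .
\end{equation}
The Schwarz inequality gives $|\sum_j\theta_j\ve_j|^2\le Z\sum_j|\theta_j||\ve_j|^2$. We use polar coordinates about leg $i$, \eqn{geom} and $\cot^2(\vartheta/2)\sin\vartheta\le4/\vartheta$, and find
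\begin{equation}
d\nu_i\le\frac{2\alpha}{\pi}\,Z\,|\theta_i|\,\frac{d\vartheta}{\vartheta}\,\frac{d\varphi}{2\pi}.
\label{dom}
\end{equation}

For each $i$ take a graded mesh with circles at $\vartheta_k=\pi k^2/M^2$. The cap $\vartheta<\vartheta_1$ is one cell, centred at the pole. For $1\le k<M$ the ring between $\vartheta_k$ and $\vartheta_{k+1}$ is cut into $2k+1$ equal cells, each centred at its middle values of $\vartheta$ and $\varphi$. There are $M^2$ cells in all. Let $d(\vn)$ be the Euclidean distance of $\vn$ from the centre of its cell. Moving along a meridian and then along a parallel we find, in ring $k$,
\begin{equation}
d\le\frac{\pi}{M^2}\Bigl[k+\frac12+\pi\,\frac{k^2+k+1/2}{2k+1}\Bigr]
\le\frac{5\pi k}{M^2}\le\frac{5\sqrt{\pi\vartheta}}{M}.
\end{equation}
The last bound holds in the cap too, where $d\le\vartheta\le\sqrt{\vartheta\vartheta_1}$. With \eqn{dom} it gives
\begin{equation}
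\Sigma_r\equiv\sum_i\int d^{\,r}\,d\nu_i\le\frac{4\alpha Z^2}{\pi r}\Bigl(\frac{5\pi}{M}\Bigr)^r .
\end{equation}

We now use the theorem of Richter and Tchakaloff~\cite{rich}. It states that, given a finite positive measure on a set and $D$ integrable functions, there is a positive measure on at most $D$ points of the set with the same $D$ integrals. We apply it to $\nu_i$ on each cell. The functions are $d^{\,r}$ and the polynomials in $\vn$ of degree less than $r$, which span $r^2$ dimensions on the sphere. The sum of the resulting measures is a positive antenna $\mu_{r,M}$ of weight $\beta$, with
\begin{equation}
{\cal M}\le n\,(r^2+1)\,M^2
\end{equation}
points. It does not depend on the kernel.

Expand $f(K+\omega a)$ in $\va$ about the centre of each cell. The Taylor polynomial of degree $r-1$ has the same integral in the two measures. The rest is at most $\omega^rd^{\,r}\|f\|_r/r!$, and $d^{\,r}$ also has the same integral in both. With $\mu=\mu_{r,M}$ in \eqn{defL} we obtain
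\begin{equation}
|\cL f(K)|\le\frac{2\,\Sigma_r}{r}\,\frac{(\omega_0-K_0)^r}{r!}\,\|f\|_r .
\end{equation}
By \eqn{duh} and \eqn{mom0} it follows that, {\em for all masses and momenta and to all orders in $\alpha$,}
\begin{equation}
\bigl|\av{E_\nu}{f}-\av{E_{\mu_{r,M}}}{f}\bigr|\le
\frac{8\,\alpha Z^2}{\pi r^2}\Bigl(\frac{5\pi}{M}\Bigr)^r\,V_r\,\|f\|_r .
\label{finite}
\end{equation}

The finite product is thus exact for kernels that are polynomials in $\vK$ of degree less than $r$, with any dependence on $K_0$. For an analytic kernel, \eqn{analytic}, we fix $M\ge10\pi\omega_0/\delta$, and the error relative to $V_0$ falls at least as $2^{-r}$. An accuracy $\varepsilon$ then needs $\ord{\ln^2(1/\varepsilon)}$ structure functions, however small the masses are.

At fixed $r$ the error decreases as ${\cal M}^{-r/2}$. The usual argument for quadrature rules shows that this rate is optimal already at first order in $\alpha$. Choose a cap where the density of $\nu$ exceeds $c\,\alpha$, with $c>0$. Centre on it $2{\cal M}$ disjoint balls of radius $\varrho\propto{\cal M}^{-1/2}$. For any antenna with ${\cal M}$ points, at least ${\cal M}$ of the balls are empty. Let $g$ be a sum of smooth non-negative bumps of height $\varrho^r$ on the empty balls, and let $f=\Theta\,K_0^r\,g(\vK/K_0)$. Then $\|f\|_r$ is bounded independently of ${\cal M}$, while the first-order error is $(\omega_0^r/r)\int g\,d\nu\ge c'\alpha\,\omega_0^r\,{\cal M}^{-r/2}$.

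\section{Conclusions\label{concl}}

The exponents of \eqn{main} reduce the YFS spectral function of an arbitrary process to one structure function per leg. They are non-negative, keep the full mass dependence, and require only elementary functions and the square root of an $n\times n$ matrix. The error is of order $\alpha$ with no logarithm of a mass or of an angle. This order is the best possible, and the coplanar exponents do not reach it in general.

The remaining flux function is controlled at every order by \eqn{allorder}, and for analytic kernels it sums to the exact representation of \eqn{exact}. The expansion survives the recoil of the charged legs under the assumptions of \sect{xs}. If positivity is wanted at higher accuracy, \eqn{finite} provides it with a number of factors that does not grow as the masses vanish.

The constants we have given are worst-case values and have not been optimized, and we have made no numerical study. All statements concern the exponentiated eikonal radiation. A complete prediction still needs the hard residuals, which carry the hard collinear logarithms.

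\appendix
\section*{Appendix A}

\noindent{\em The two-leg integral.} Let $a=(1,\vn)$. The current $j=p_i/(p_i\cdot a)-p_j/(p_j\cdot a)$ is conserved, so that $-j^2=|\ve_i-\ve_j|^2$. The integral
\begin{equation}
\frac{1}{4\pi}\int d\Omega\,\frac{p_i\cdot p_j}{(p_i\cdot a)(p_j\cdot a)}
=\frac12\int_{-1}^{1}\frac{dc}{1-c\tanh\chi}=\chi\coth\chi,\qquad
\cosh\chi=\frac{p_i\cdot p_j}{m_im_j},
\end{equation}
is Lorentz invariant and has been evaluated in the rest frame of $p_i$. It equals one for $i=j$, and \eqn{dip} follows.

\medskip
\noindent{\em Pointwise bounds.} The modulus $|\ve|=v\sin\vartheta/(1-v\cos\vartheta)$ increases with $v$ and equals $\cot(\vartheta/2)$ at $v=1$. For $\va=\vv/|\vv|$ we have $|\vn-\va|=2\sin(\vartheta/2)$, which gives \eqn{geom}. For $\va=\vv$ we use instead
\begin{equation}
v\sin\vartheta\le|\vn-\vv|,\qquad |\vn-\vv|^2=2\,(1-\vv\cdot\vn)-(1-v^2)\le2\,(1-\vv\cdot\vn).
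\end{equation}
A leg at rest has $\ve_i=0$ and $\beta_i=0$, and its direction may be chosen at will.

\medskip
\noindent{\em Integrated bounds.} Consider two non-negative, non-increasing functions of the polar angles about two axes. The integral of their product is largest when the axes coincide. This is the Hardy--Littlewood rearrangement inequality: each function is a superposition of characteristic functions of caps, and two caps overlap most when they are concentric.

By \eqn{point}, the left-hand side of \eqn{key} is therefore at most
\begin{equation}
I(\lambda)=\frac1\pi\int_0^\pi d\vartheta\,\cos^2\frac{\vartheta}{2}\,
\min\Bigl(\cot\frac{\vartheta}{2},2\lambda\Bigr).
\end{equation}
Replacing the minimum by $2\lambda$ gives $I(\lambda)\le\lambda$. Moreover,
\begin{equation}
I'(\lambda)\le\frac{4}{\pi}\arctan\frac{1}{2\lambda}\le\frac1\lambda ,
\end{equation}
so that $I(\lambda)\le1+\ln\lambda$ for $\lambda\ge1$. This proves \eqn{key}.

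Finally, $\sin\vartheta\le\sqrt{2z}$ implies $\tau|\ve|\le\sqrt2\,w\,(w+z)^{-3/2}$ and $|\ve|\le\sqrt{2/z}$. Both bounds decrease with $z$. By rearrangement,
\begin{equation}
\int d\Omega\;\tau_i\,|\ve_i|\,|\ve_j|\le4\pi\int_0^\infty\frac{w\,dz}{z^{1/2}\,(w+z)^{3/2}}=8\pi ,
\end{equation}
which is \eqn{tauint}.

\end{document}
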